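\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Cpt}{\mathbb{K}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ess}{\mathrm{ess}}
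\newcommand{\sa}{\mathrm{sa}}
\DeclareMathOperator{\clspan}{\overline{span}}

\title{Essential Cartan subalgebras and the UCT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Universal Coefficient Theorem (UCT) for the essential $C^*$-algebra of a twist over a second-countable amenable \'etale groupoid with finite-dimensional unit space, provided the groups generated by the closure of the unit space are locally virtually polycyclic.
If the isotropy groups themselves are locally virtually polycyclic, we prove the UCT for every ideal and every quotient of the twisted groupoid $C^*$-algebra, in any dimension.
The singular ideal is not assumed to vanish.
This extends the theorem of Barlak and Li on Cartan pairs to a large class of essential Cartan pairs.
\end{abstract}

\maketitle

\section{Introduction}

A separable $C^*$-algebra satisfies the \emph{Universal Coefficient Theorem} (UCT) of Rosenberg and Schochet \cite{RS} exactly when it is $KK$-equivalent to a commutative one.
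The UCT is a hypothesis of the classification theorems for simple nuclear $C^*$-algebras, and whether it follows from nuclearity is a long-standing open problem.
Much of the interest in Cartan subalgebras comes from this problem.
Barlak and Li \cite{BL} combined Renault's reconstruction theorem \cite{RenCartan} with Tu's work on amenable groupoids \cite{Tu} to prove the UCT for separable nuclear $C^*$-algebras with a Cartan subalgebra.
Conversely, Li \cite{Li} constructed a Cartan subalgebra in every classifiable simple $C^*$-algebra.

The groupoids coming from pseudogroups, foliations and self-similar groups are often not Hausdorff.
The algebra which reflects their dynamics is the \emph{essential} $C^*$-algebra of Exel and Pitts \cite{EP} and of Kwa\'sniewski and Meyer \cite{KM}, the quotient of the reduced $C^*$-algebra by its \emph{singular ideal}.
Taylor \cite{Taylor} calls a regular maximal commutative subalgebra with a faithful pseudoexpectation an \emph{essential Cartan subalgebra}, and proves that the ambient algebra is then the essential $C^*$-algebra of the Weyl twist.
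This supplies the first half of the argument of Barlak and Li.
The present article is concerned with the second half.

There are two obstacles.
Tu's theorem is about Hausdorff groupoids.
More seriously, the essential $C^*$-algebra is a quotient, and the UCT is not known to pass to quotients of nuclear $C^*$-algebras: as every algebra is a quotient of its cone, that would be the UCT problem itself.
Recent work describes the isotropy fibres of the singular ideal and gives criteria for it to vanish \cite{BGHL,GH,Hume1,Hume2}.
We know of no general result giving the UCT for the quotient when it does not vanish.

For a unit $x$ of an \'etale groupoid $G$, we define the \emph{singular isotropy group} $N_x$ to be the subgroup of $G^x_x$ generated by the arrows in the closure of the unit space.
All these groups are trivial exactly when $G$ is Hausdorff.
A group is \emph{locally virtually polycyclic} if its finitely generated subgroups are virtually polycyclic.
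Examples are locally finite groups, nilpotent groups and groups of polynomial growth.

\begin{introthm}[see Theorem~\ref{thm-ess}]\label{intro-ess}
Let $\Sigma$ be a twist over a second-countable amenable \'etale groupoid $G$ with finite-dimensional unit space.
If the singular isotropy groups of $G$ are locally virtually polycyclic, then $C^*_\ess(G,\Sigma)$ satisfies the UCT.
\end{introthm}

The hypothesis on the groups $N_x$ restricts only the way in which $G$ fails to be Hausdorff.
For Hausdorff $G$ it is empty, and we recover the theorem of Barlak and Li in finite dimensions.
If we impose it on all of the isotropy, then we can drop the condition on the dimension and treat every ideal.

\begin{introthm}[see Theorem~\ref{thm-all}]\label{intro-all}
Let $\Sigma$ be a twist over a second-countable amenable \'etale groupoid $G$ whose isotropy groups are locally virtually polycyclic.
Then every ideal and every quotient of $C^*(G,\Sigma)$ satisfies the UCT.
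\end{introthm}

Even for Hausdorff groupoids this goes beyond \cite{BL,Tu}, which apply to the ideals coming from open invariant sets of units.
For a single group, results of this kind go back to the work of Eckhardt and Gillaspy \cite{EG} and Eckhardt \cite{Eck} on nilpotent and virtually nilpotent groups.
Both theorems apply to essential Cartan pairs (Corollary~\ref{cor-cartan}).
They also show that the simple quotient of the Nekrashevych algebra of every contracting self-similar group is classified by its $K$-theory (Corollary~\ref{cor-selfsim}).

The proofs of Higson and Kasparov \cite{HK} and of Tu rest on a proper action on Hilbert space.
Tensoring with such an action mixes the representations of the isotropy groups, and so does not respect ideals.
We keep one idea from these works and from that of Yu \cite{Yu}: a Bott element with an almost invariant centre is almost central, with estimates independent of the dimension.
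We apply it in a finite-dimensional Euclidean space on which $G$ does not act at all.
The centre is obtained by averaging a partition of unity along orbits.
It is a function on the unit space, so it makes sense in every quotient $B$ of $C^*(G,\Sigma)$, whether or not $G$ is Hausdorff.

Letting the partition of unity become arbitrarily fine, we obtain an almost multiplicative map from the suspension of $B$ into an algebra in which each orbit sees only boundedly many units.
This algebra is built from isotropy groups acting on bundles of Clifford algebras, and we prove the UCT for it by an argument with traces.
Dadarlat's approximate form of the UCT \cite{DadTop} then transfers the UCT to $B$.
A reduction to approximate vanishing is also used by Willett and Yu \cite{WYUCT} for $C^*$-algebras of finite complexity.

We do not prove the UCT for all nuclear $C^*$-algebras with an essential Cartan subalgebra.
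We assume that the groupoid is amenable, and Remark~\ref{rem-open} gives a question about amenable groups which would have to be answered in order to remove the hypothesis on $N_x$.

\section{Isotropy algebras and the UCT}

Throughout, $G$ is a second-countable \'etale groupoid with locally compact Hausdorff unit space $X$, and $\Sigma$ is a twist over $G$.
Let $\Nn$ be the set of sections of the associated line bundle which are continuous and compactly supported on some open bisection, and zero elsewhere.
This set is closed under products and adjoints.
Its span is $\Cc_c(G,\Sigma)$, whose maximal $C^*$-completion is $C^*(G,\Sigma)$.
We use the same letter for a section and for its image in a quotient of $C^*(G,\Sigma)$.
The only fact we need about $C^*_\ess(G,\Sigma)$ is that its norm is the supremum of the norms of the regular representations on the source fibres $G_y$, where $y$ ranges over a certain comeagre subset of $X$ (see \cite[Section~7]{KM}).

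Following \cite{RenBorel}, we call $G$ \emph{amenable} if for each compact $K\subseteq G$ and $\delta>0$ there is a non-negative $g\in\Cc_c(G)$ whose sum over $G^x$ is at most $1$ for all $x$, exceeds $1-\delta$ for $x\in r(K)$, and which satisfies
\begin{equation}\label{eq-amen}
\sum_{\eta\in G^{r(\gamma)}}|g(\gamma^{-1}\eta)-g(\eta)|<\delta\qquad\text{for all }\gamma\in K.
\end{equation}
The isotropy groups are then amenable.
Amenability is a Borel property \cite{RenBorel}, so it persists if we adjoin to $X$ a point at infinity with trivial isotropy.
This operation unitises $C^*(G,\Sigma)$ and its quotients.
If $X$ is compact, we may normalise $g$ to have sum $1$ over every $G^x$.
The next lemma is well known (cf.\ \cite{BM}); we include a proof for convenience.

\begin{lemma}\label{lem-nuclear}
If $G$ is amenable then $C^*(G,\Sigma)$ is nuclear.
\begin{proof}
We may assume that $X$ is compact.
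Fix a unital representation and let $\mathcal A$ be the commutant of $C(X)$, which is injective.
Write a real $g\in\Cc_c(G)$ as $\sum_j\pm|m_j|^2$ with $m_j\in\Nn$, and put $\Phi_g(T)=\sum_j\pm m_jTm_j^*$ for $T\in\mathcal A$.
Cutting the bisections into Borel pieces which are equal or disjoint shows that $\Phi_g\colon\mathcal A\to\mathcal A$ depends only on $g$, is completely positive if $g\geq0$, and has norm at most $\sup_x\sum_{G^x}|g|$.
By (\ref{eq-amen}), a suitable cluster point $\Phi$ of these maps satisfies $m\Phi(T)m^*=mm^*\Phi(T)$ for all $m\in\Nn$.
So $\Phi$ is a conditional expectation onto the commutant of $C^*(G,\Sigma)$, which is therefore injective in every representation.
\end{proof}
\end{lemma}

\subsection{Isotropy algebras}

Suppose that $C_0(X)$ acts non-degenerately by multipliers on a $C^*$-algebra $C$.
For $x\in X$ let $e_x\in C^{**}$ be the spectral projection of $\{x\}$, and let $C_x$ be the closure of $e_xCe_x$.
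As $e_x$ is a closed projection, we have
\begin{equation}\label{eq-norm}
\|e_xce_x\|=\inf\{\|\chi c\chi\|:\chi\in C_c(X),\ 0\leq\chi\leq1,\ \chi(x)=1\},
\end{equation}
and $\chi$ may be required to have support in any given neighbourhood of $x$.
If $C_0(X)$ acts centrally, then $C_x$ is the usual fibre.
If $B$ is a quotient of $C^*(G,\Sigma)$, then $B_x$ is the \emph{isotropy algebra} of \cite{EP,CN}.
It is densely spanned by the unitaries $u_\gamma=me_x$ for $\gamma\in G^x_x$, where $m\in\Nn$ satisfies $|m(\gamma)|=1$.
These are determined up to scalars and form a projective representation of $G^x_x$.

We say that $C$ is \emph{graded} over a group $\Lambda$ if it is densely spanned by closed subspaces $C_t$, $t\in\Lambda$, with $C_sC_t\subseteq C_{st}$ and $C_t^*=C_{t^{-1}}$, such that $\|c_1\|\leq\|\sum_tc_t\|$ for all finite sums with $c_t\in C_t$.
If $\Lambda$ is amenable, then $C$ is both the full and the reduced cross-sectional algebra of the Fell bundle $(C_t)$, and $c_t\mapsto c_t\otimes\lambda_t$ extends to a ${}^*$-homomorphism $C\to C\otimes C^*_{\mathrm r}(\Lambda)$ (see \cite[Chapters~18--20]{Exel}).

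The closure $\overline X$ of $X$ in $G$ is invariant under conjugation, so the singular isotropy group $N_x=\langle\overline X\cap G^x_x\rangle$ is normal in $G^x_x$.
The next lemma is the only place where the singular ideal enters our argument.
For trivial twists, compare Hume's computation of its isotropy fibres \cite{Hume1}.

\begin{lemma}\label{lem-graded}
Let $G$ be amenable, let $B=C^*_\ess(G,\Sigma)$ and let $x\in X$.
Then $B_x$ is graded over $G^x_x/N_x$, with $u_\gamma$ in degree $\gamma N_x$.
\begin{proof}
Let $b=\sum_im_i$ be a finite sum, where $m_i\in\Nn$ is supported in an open bisection $U_i$ containing $\gamma_i\in G^x_x$.
Let $b'$ be the sum of the terms with $\gamma_i\in N_x$.
We must show that $\|e_xb'e_x\|\leq\|e_xbe_x\|$.

Fix $\delta>0$ and a finite non-empty $\Phi\subseteq N_x$ with $|\Phi\gamma_i\cap\Phi|\geq(1-\delta)|\Phi|$ whenever $\gamma_i\in N_x$.
Choose an open bisection $W_n$ containing $n$ for each $n\in\Phi$.
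There is a neighbourhood $O\subseteq\bigcap_ns(W_n)$ of $x$ such that, on arrows with source in $O$, we have $W_nU_i=W_{n\gamma_i}$ if $n,n\gamma_i\in\Phi$, and $W_nU_i\cap W_{n'}=\emptyset$ if $n,n'\in\Phi$ and $\gamma_i\notin N_x$.
The latter is possible because $n'^{-1}n\gamma_i\notin\overline X$.

For $y\in X$ and $\gamma\in G_y$ with $r(\gamma)\in O$, let $\zeta(\gamma)\in\ell^2(G_y)$ be the pointwise square root of the probability vector $|\Phi|^{-1}\sum_{n\in\Phi}\delta_{W_n\gamma}$.
Whenever it is defined, $\langle\zeta(U_i\gamma),\zeta(\gamma)\rangle$ lies in $[1-\delta,1]$ if $\gamma_i\in N_x$, and vanishes otherwise.
Let $\chi$ be as in (\ref{eq-norm}) with support in $O$.
In the regular representation at $y$, the contractive Schur multiplier $\langle\zeta(\cdot),\zeta(\cdot)\rangle$ sends $\chi b\chi$ to within $\delta\sum_i\|m_i\|_\infty$ of $\chi b'\chi$.
Hence $\|\chi b'\chi\|\leq\|\chi b\chi\|+\delta\sum_i\|m_i\|_\infty$ in $B$, and (\ref{eq-norm}) completes the proof.
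\end{proof}
\end{lemma}

\subsection{Permanence properties}

We use the following known results.
\begin{enumerate}
\item[(U1)] The separable nuclear $C^*$-algebras with the UCT include the separable type~I algebras. They are closed under Morita equivalence and countable inductive limits, and have the two-out-of-three property for extensions \cite{RS}.
\item[(U2)] A separable nuclear $C^*$-algebra satisfies the UCT if each finite subset is arbitrarily close to a subalgebra with the UCT \cite{DadUCT}.
\item[(U3)] A separable nuclear continuous $C(X)$-algebra over a finite-dimensional compact metrisable space satisfies the UCT if all its fibres do \cite{DadFib}.
\item[(U4)] Let a countable amenable group $\Lambda$ act on a separable $C^*$-algebra $D$. If $D\rtimes K$ satisfies the UCT for every finite subgroup $K$, then so does $D\rtimes\Lambda$ (see \cite{HK} and \cite[Section~9]{MN}).
\end{enumerate}

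\begin{definition}
A $C^*$-algebra is \emph{tame} if it is separable and nuclear and all its quotients satisfy the UCT.
\end{definition}

A separable $C^*$-algebra is tame as soon as each non-zero quotient has a non-zero hereditary subalgebra which is nuclear and satisfies the UCT.
Indeed, the ideal generated by such a subalgebra has the same properties, so every quotient has a countable composition series to which (U1) applies.
Together with (U1), this shows that tameness passes to quotients, hereditary subalgebras, Morita equivalent algebras, closed sums of ideals and closures of increasing unions, within the class of separable algebras.

\begin{lemma}\label{lem-fell}
Let $C$ be graded over a countable amenable group $\Lambda$.
Suppose that $C_K:=\sum_{t\in K}C_t$ is tame for every finite subgroup $K\subseteq\Lambda$.
Then $C$ is nuclear and satisfies the UCT.
\begin{proof}
Let $D=\clspan\{C_{st^{-1}}\otimes e_{s,t}\}\subseteq C\otimes\Cpt(\ell^2\Lambda)$, on which $\Lambda$ acts by right translation of the indices.
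By duality, $D\rtimes\Lambda\cong C\otimes\Cpt(\ell^2\Lambda)$.
For a finite subgroup $K$, the corner of $D\rtimes K$ cut out by $1\otimes e_{s,s}$ is isomorphic to $C_{sKs^{-1}}$.
The ideals generated by these corners have dense sum, so $D\rtimes K$ is tame.
In particular $D$ is nuclear, hence so is $D\rtimes\Lambda$, and (U4) applies.
\end{proof}
\end{lemma}

\begin{lemma}\label{lem-usc}
Let $C$ be a separable $C(X)$-algebra, not necessarily continuous, over a finite-dimensional compact metrisable space.
If all fibres of $C$ are nuclear and satisfy the UCT, then the same holds for $C$.
\begin{proof}
Every factor representation of $C$ factors through a fibre, so $C$ is nuclear.
Let $I_x$ be the kernel of $C\to C_x$.
The multiplication map $C(X)\otimes C\to C$ is surjective with kernel $I=\{f\in C(X,C):f(x)\in I_x\text{ for all }x\}$.
The mapping cone $M$ of the inclusion $I\subseteq C(X,C)$ is an extension of the suspension of $C$ by the cone over $I$.
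It is a $C(X)$-subalgebra of a trivial field, hence continuous.
Its fibre at $x$ is an extension of the suspension of $C_x$ by the cone over $I_x$.
So $M$ satisfies the UCT by (U1) and (U3), and then so does $C$.
\end{proof}
\end{lemma}

\section{Approximate factorisations}

Write $S=C_0(-\frac12,\frac12)$ and $SA=S\otimes A$, and fix a rank-one projection $e\in\Cpt$.
For a sequence of $C^*$-algebras $A_k$, put $(A_k)_\infty=\prod_kA_k/\bigoplus_kA_k$.

Let $F\subseteq A$ be finite and let $\eps>0$.
An \emph{$(F,\eps)$-morphism} is a completely positive contraction $\psi$ on $A$ with $\|\psi(ab)-\psi(a)\psi(b)\|<\eps$ for $a,b\in F$.
Two such maps are \emph{$(F,\eps)$-homotopic} if they are joined by a point-norm continuous path of $(F,\eps)$-morphisms.
A completely positive contraction which is close enough on $F\cup F^2$ to a given $(F,\eps)$-morphism is $(F,\eps)$-homotopic to it along a line segment.
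We use this without comment to correct the endpoints of homotopies.

If $A$ is separable and nuclear and $D$ is separable, then $KK(A,D)$ is the group of homotopy classes of asymptotic morphisms $SA\to SD\otimes\Cpt$ (see \cite[Section~25]{Bla}).
By the Choi--Effros lifting theorem, these may be taken to consist of completely positive contractions.
In particular, if $\varphi\colon A\to D$ is a ${}^*$-homomorphism with trivial $KK$-class, then $S\varphi\otimes e$ is $(F,\eps)$-homotopic to zero for all $F$ and $\eps$.

The following is a form of Dadarlat's theorem that the approximate UCT implies the UCT \cite{DadTop}.
We prove the version that we need.

\begin{lemma}\label{lem-auct}
Let $B$ be separable and nuclear.
Suppose that for every ${}^*$-homomorphism $\varphi\colon B\to D$ into a separable nuclear $C^*$-algebra with $K_*(D)=0$, the map $S^2\varphi\otimes e$ is $(F,\eps)$-homotopic to zero for all $F$ and $\eps$.
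Then $B$ satisfies the UCT.
\begin{proof}
There are a separable commutative $C$ and a class in $KK(C,B)$ which induces an isomorphism on $K$-theory \cite[Section~23]{Bla}.
Represent this class by an extension
\[0\to B\otimes\Cpt\to D\to SC\to0.\]
Then $D$ is nuclear and $K_*(D)=0$, and it suffices to prove the UCT for $D$.
Let $\varphi\colon B\to D$ be the inclusion as a corner of the ideal.
If $K_*(D')=0$, then $KK^*(SC,D')=0$, so $\varphi^*\colon KK(D,D')\to KK(B,D')$ is bijective.

Put $\Phi=S^2\varphi\otimes e$ and take increasing finite sets $F_k$ with dense union in $S^2B$.
Let $H_k$ be an $(F_k,1/k)$-homotopy from $0$ to $\Phi$.
For $t\in[k,k+1]$ consider the map $(\Phi,\dots,\Phi,H_k(t-k),0,0,\dots)$, with $H_k$ in position $k$.
These maps form an asymptotic morphism, which defines a class in $KK(B,c_0(\NN,D))$ with all coordinates equal to $[\varphi]$.
As $\varphi^*$ is bijective, there is a class $\kappa\in KK(D,c_0(\NN,D))$ with all coordinates equal to $[\Id_D]$.

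We may now replace $D$ by a $KK$-equivalent unital Kirchberg algebra \cite[Proposition~8.4.5]{Ror}.
By \cite[Section~4.1]{Phi}, for every separable unital $\Oo_\infty$-stable $D'$, the group $KK(D,D')$ classifies the full ${}^*$-homomorphisms $D\to D'\otimes\Cpt$ up to asymptotic unitary equivalence.
Apply this to the image of $\kappa$ in $KK(D,C(\NN\cup\{\infty\},D))$.
We obtain non-zero ${}^*$-homomorphisms $\psi_n\colon D\to D\otimes\Cpt$ converging pointwise to $\psi_\infty$, with $[\psi_n]=[\Id_D]$ and $[\psi_\infty]=0$.
Each $\psi_n$ is approximately unitarily equivalent to $\Id_D\otimes e$, and $\psi_\infty$ is approximately unitarily equivalent to a composite of embeddings $D\to\Oo_2\to D\otimes\Cpt$, the first one unital.
So $\Id_D\otimes e$ is approximately unitarily equivalent to this composite.
After a small unitary correction the resulting copies of $\Oo_2$ lie in $D\otimes e$, and (U2) applies.
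\end{proof}
\end{lemma}

\begin{proposition}\label{prop-criterion}
Let $B$ be separable and nuclear.
Suppose that for every finite $F\subseteq SB$ and $\eps>0$ there are
\begin{enumerate}
\item separable nuclear $C^*$-algebras $Q_k$ and ${}^*$-homomorphisms $\beta_k\colon S\to Q_k$ which are $KK$-equivalences;
\item maps $\theta_k\colon SB\to Q_k\otimes B$ which are $(F,\eps)$-homotopic to $\beta_k\otimes\Id_B$;
\item a separable nuclear $C^*$-algebra $T$ with the UCT, an $(F,\eps)$-morphism $\theta\colon SB\to T$, and a ${}^*$-homomorphism $\sigma\colon T\to(Q_k\otimes B)_\infty$, such that $(\theta_k)$ represents $\sigma\circ\theta$.
\end{enumerate}
Then $B$ satisfies the UCT.
\begin{proof}
Let $\varphi\colon B\to D$ be as in Lemma~\ref{lem-auct}, and fix a finite $F'\subseteq S^2B$ and $\eps'>0$.
Choose $F$ and $\eps$ so that the suspension of every $(F,\eps)$-morphism is an $(F',\eps'/2)$-morphism, and take the data in the statement.

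$K$-theory commutes with products of stable $C^*$-algebras \cite[Section~2.7]{WYBook}, so the algebra $(Q_k\otimes D\otimes\Cpt)_\infty$ has trivial $K$-theory.
Let $\psi$ be the ${}^*$-homomorphism from $T$ to this algebra induced by $\sigma$ and $\varphi\otimes e$.
Its range lies in a separable subalgebra $D_0$ with $K_*(D_0)=0$, and $KK(T,D_0)=0$ by the UCT for $T$.
So $S\psi\otimes e$ is homotopic to zero through arbitrarily multiplicative maps.
Hence $(S\psi\otimes e)\circ S\theta$ is $(F',\eps')$-homotopic to zero.

Regard this homotopy as a completely positive contraction on $S^2B$ with values in the sequence algebra of the algebras $C([0,1],SQ_k\otimes D\otimes\Cpt)$, and lift it by the Choi--Effros theorem.
For large $k$, the $k$th coordinate of the lift shows that $S((\Id\otimes\varphi)\circ\theta_k)\otimes e$ is $(F',\eps')$-homotopic to zero.
By (2), the same is then true of $S\beta_k\otimes\varphi\otimes e$.

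Fix such a $k$.
As $\beta_k$ is a $KK$-equivalence, there is an asymptotic morphism of completely positive contractions $a_t\colon SQ_k\otimes D\otimes\Cpt\to S^2D\otimes\Cpt$ whose composite with $S\beta_k\otimes\Id$ is homotopic to the identity.
For large $t$, the map $a_t\circ(S\beta_k\otimes\varphi\otimes e)$ is therefore $(F',\eps')$-homotopic both to $S^2\varphi\otimes e$ and to zero.
Now apply Lemma~\ref{lem-auct}.
\end{proof}
\end{proposition}

\section{Clifford systems over polycyclic groups}

The algebras $T$ that we shall construct are assembled from pieces of the following kind.

\begin{definition}\label{defn-system}
Let $C$ be a separable $C^*$-algebra and $\Gamma$ a countable group.
Consider closed subspaces $A_g$, $g\in\Gamma$, and a closed real subspace $\Vv$ of self-adjoint elements, which together generate $C$ and satisfy:
\begin{enumerate}
\item[(C1)] $A_gA_h\subseteq A_{gh}$, $A_g^*=A_{g^{-1}}$, and $Z:=A_1=C_0(Y)$ is commutative;
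\item[(C2)] each $\xi\in\Vv$ commutes with $Z$, and $\xi^2\in Z$ and $m\xi m^*\in\Vv$ for all $g\in\Gamma$, $m\in A_g$.
\end{enumerate}
The inner product $\frac12(\xi\eta+\eta\xi)$ makes $\Vv$ the section space of a continuous field of real Hilbert spaces $V_y$ over $Y$.
The Hilbert bimodules $A_g$ define a partial action of $\Gamma$ on $Y$ and on this field, so the stabiliser $\Gamma_y$ acts orthogonally on $V_y$.
We call these data a \emph{Clifford system over $\Gamma$} if moreover:
\begin{enumerate}
\item[(C3)] each $V_y$ is infinite-dimensional, and each $g\in\Gamma_y$ acts on $V_y$ either trivially or by an operator $o$ such that neither $o-1$ nor $o+1$ is Hilbert--Schmidt.
\end{enumerate}
\end{definition}

We do not assume that the $A_g$ are linearly independent, so every quotient of $C$ inherits a Clifford system.
Let $P$ be the $C^*$-algebra generated by $Z$ and $\Vv$.
For $m\in A_g$ and $\xi\in\Vv$ we have
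\begin{equation}\label{eq-swap}
m\xi=\lim_{t\downarrow0}\,(mm^*+t)^{-1}(m\xi m^*)m.
\end{equation}
So the subspaces $\clspan PA_g$ span $C$ densely and multiply as in a grading.

The fibre $P_y$ is a non-zero quotient of the Clifford algebra of $V_y$, and hence is the CAR algebra.
As $P_y$ is simple and unital, an element of $P$ which is non-zero at $y$ is non-zero on a neighbourhood of $y$.
Thus every dense subset of $Y$ gives a faithful family of fibres of $P$.
The algebra $C_y$ is densely spanned by the spaces $P_yu_g$ for $g\in\Gamma_y$, where $u_g\in A_ge_y$ is unitary.
Put
\[H_y=\{g\in\Gamma_y:g\text{ acts trivially on }V_y\}.\]
If $g\in H_y$ for all $y$, then $A_g$ commutes with $P$ by (\ref{eq-swap}).

\begin{lemma}\label{lem-cut}
Let $R$ be a normal subgroup of $\Gamma$ contained in every $H_y$, and put $A_R=\clspan_{r\in R}A_r$.
If $a\in A_R$ is positive and $Z':=\overline{aA_Ra}$ is commutative, then $\overline{aCa}$ has a Clifford system over $\Gamma/R$.
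\begin{proof}
Put $A'_{gR}=\clspan_{r\in R}aA_{gr}a$ and let $\Vv'$ be the closed real span of $Z'_\sa\Vv$.
Since $A_R$ commutes with $P$, these spaces generate $\overline{aCa}$, and in (C1) and (C2) only the invariance of $\Vv'$ needs proof.
For $m=am_0a$ with $m_0\in A_{gr}$, and for $z\in Z'_\sa$ and $\xi\in\Vv$, we have
\[m(z\xi)m^*=\lim_{t\downarrow0}\,(mzm^*)(m_0m_0^*+t)^{-1}(m_0\xi m_0^*)\in\Vv'.\]
If $n$ is a second element of this form and $\xi'\in\Vv'$, then $m\xi'n^*$ is a limit of $Z'$-multiples of $n\xi'n^*$, so $m\xi'n^*+n\xi'm^*\in\Vv'$.
This gives (C2).

As $Z$ acts non-degenerately on $Z'$, each character $y'$ of $Z'$ lies over a point $y\in Y$, and the fibre of $\Vv'$ at $y'$ is $V_y$.
If $gR$ fixes $y'$, then some $gr$ fixes $y$ and acts on $V_y$ in the same way.
This gives (C3).
\end{proof}
\end{lemma}

Taking $R$ trivial, we see that a Clifford system can be restricted to any open subset of $Y$.

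Recall that virtually polycyclic groups are finitely presented and satisfy the maximal condition on subgroups (see \cite{Segal} for the group theory used here).
Let $t(\Gamma)$ be the largest finite normal subgroup of such a group.
If $\Gamma_1\subseteq\Gamma$ has finite index, then $t(\Gamma_1)\subseteq t(\Gamma)$ by Dietzmann's lemma.
We call the pair formed by the Hirsch length of $\Gamma$ and $|t(\Gamma)|$ the \emph{size} of $\Gamma$, and order sizes lexicographically.
The size does not increase on passing to a subgroup, and it decreases on passing to a proper quotient.

The third step of the next proof adapts the classical argument showing that faithful characters of nilpotent groups vanish on infinite conjugacy classes.
This vanishing is also what underlies \cite{EG,Eck}.

\begin{proposition}\label{prop-poly}
A $C^*$-algebra with a Clifford system over a locally virtually polycyclic group is tame.
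\begin{proof}
Taking increasing unions, we may assume that $\Gamma$ is virtually polycyclic.
Since Clifford systems pass to quotients, it suffices to show that if $C\neq0$, then $C$ has a non-zero nuclear hereditary subalgebra with the UCT.
We argue by induction on the size of $\Gamma$.

We are free to restrict to a non-empty open subset of $Y$, and to replace $\Gamma$ by a subgroup containing all $g$ with $A_g\neq0$.
Suppose that after such replacements there is a non-trivial normal subgroup $R\subseteq\bigcap_yH_y$ with $A_R$ of type~I.
Then $A_R$ has a non-zero commutative hereditary subalgebra, and Lemma~\ref{lem-cut} and the induction hypothesis finish the proof.
So we assume that this never happens.

\emph{Step 1: generic subgroups.}
Let $(L_y)_{y\in Y}$ be a family of subgroups with $L_{gy}=gL_yg^{-1}$ whenever $gy$ is defined, such that $\{y:g\in L_y\}$ is locally closed for each $g$.
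Choose a non-empty open $W\subseteq Y$ for which $L=\bigcap_{y\in W}L_y$ is maximal, and restrict to $W$.
Then the intersection over every non-empty open set equals $L$.
Hence every $g$ with $A_g\neq0$ normalises $L$, and we may assume that $L$ is normal in $\Gamma$.
For $g\notin L$ the set $\{y:g\in L_y\}$ is locally closed with empty interior.
So $L_y=L$ on a comeagre set.

Apply this first to the groups $H_y$, obtaining a normal subgroup $H$.
The algebra $A_{t(H)}$ has finite-dimensional fibres over $Y$, so $t(H)$ is trivial by our assumption.
Thus the Fitting subgroup $F$ of $H$ is torsion-free and nilpotent.
Apply the same argument to the groups
\[R_y=\{z\in F:u_z\text{ commutes with }u_f\text{ in }C_y\text{ for all }f\in F\},\]
obtaining a normal subgroup $R$.
As $A_R$ is commutative, $R$ is trivial.
So there is a dense subset $Y_1\subseteq Y$ on which $H_y=H$ and $R_y=\{1\}$.

\emph{Step 2: the centraliser $M$ of $F$ in $H$ is contained in $F$.}
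The soluble radical $M_0$ of $M$ has finite index in $M$.
The Fitting subgroup of $M_0$ is normal in $H$, so it lies in $F$ and is central in $M$.
In a soluble group the Fitting subgroup contains its own centraliser, so $M_0$ is central in $M$.
By Schur's theorem $[M,M]$ is finite, and hence trivial as $t(H)=\{1\}$.
So $M$ is an abelian normal subgroup of $H$, and $M\subseteq F$.

\emph{Step 3: for $y\in Y_1$, every tracial state $\tau$ of $C_y$ vanishes on $P_yu_g$ for all $g\in\Gamma_y\setminus\{1\}$.}
Suppose first that $g\notin H$.
By (C3) and Blattner's theorem \cite{Blattner}, the Bogoliubov automorphism implemented by $u_g$ is outer on the factor generated by $P_y$ in the GNS representation of $\tau$.
The trace-preserving conditional expectation onto this factor therefore annihilates $u_g$, and so $\tau(P_yu_g)=0$.

The unitaries $u_h$ with $h\in H$ commute with $P_y$.
So for positive $p\in P_y$, the functional $\tau'=\tau(p\,\cdot)$ is a positive trace on the algebra that they generate.
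We show that $\tau'(u_h)=0$ for $h\neq1$.
Let $Z_1\subseteq\dots\subseteq Z_c=F$ be the upper central series of $F$, and put $Z_{c+1}=H$.
If $h\in Z_1\setminus\{1\}$, then $h\notin R_y$, so $u_h$ is conjugate to $\lambda u_h$ for a scalar $\lambda\neq1$, and $\tau'(u_h)=0$.

Suppose the claim holds on $Z_i\setminus\{1\}$, and let $h\in Z_{i+1}\setminus Z_i$.
Roots in $F$ are unique, so if $h$ centralised a finite-index subgroup of $F$, it would centralise $F$ and lie in $Z_1$ by Step~2.
Thus $h$ has infinitely many $F$-conjugates, all in $hZ_i$.
The corresponding conjugates of $u_h$ are pairwise orthogonal in $L^2(\tau')$ and have the same inner product with $1$.
Bessel's inequality gives $\tau'(u_h)=0$.

\emph{Step 4: $C$ is graded over $\Gamma$.}
Let $y\in Y_1$.
As $P_y$ is AF, there are states of $C_y$ invariant under conjugation by the unitaries of $P_y$.
The amenable group $\Gamma_y$ acts on the compact convex set of such states, and a fixed point $\tau_y$ is a trace.
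By Step~3, the state $\omega_y(c)=\tau_y(e_yce_y)$ of $C$ vanishes on $PA_g$ for all $g\neq1$.
So for a finite sum $c=\sum_gc_g$ with $c_g\in\clspan PA_g$, we have $\omega_y(p^*cq)=\omega_y(p^*c_1q)$ for all $p,q\in P$.
As $P_y$ is simple, this gives $\|c_1e_y\|\leq\|c\|$.
As $Y_1$ is dense, we get $\|c_1\|\leq\|c\|$.

Finally, let $K\subseteq\Gamma$ be a finite subgroup.
The spaces $A_k$, $k\in K$, together with finitely many elements of $\Vv$, generate an algebra whose irreducible representations are finite-dimensional: each lives on a finite $K$-orbit in $Y$, and involves only a finite-dimensional subspace of each $V_y$.
So $C_K$ is the closure of an increasing union of type~I algebras, and is tame.
By Lemma~\ref{lem-fell}, $C$ is nuclear and satisfies the UCT.
\end{proof}
\end{proposition}

\section{Localisation along orbits}\label{sec-local}

Throughout this section $G$ is \textbf{amenable with compact unit space $X$}, and $B$ is an arbitrary non-zero quotient of $C^*(G,\Sigma)$.
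We fix a metric on $X$, a finite set $F\subseteq SB$ and $\eps>0$, and construct the data of Proposition~\ref{prop-criterion}.
No further hypothesis on the isotropy is needed until we prove the UCT for $T$.

\subsection{The Bott map}

Choose finitely many non-negative $\varphi_j\in C_c(-\frac12,\frac12)$ with $\sum_j\varphi_j^2\leq1$, and points $s_j$, so that the interpolation map $b\mapsto\sum_j\varphi_j^2\otimes b(s_j)$ on $SB$ is $(F,\eps/2)$-homotopic to the identity.
Suppose that $B$ maps unitally to a $C^*$-algebra containing a self-adjoint element $d$ with $\|d\|\leq3$.
Define a completely positive contraction on $SB$ by
\[\Theta_d(b)=\sum_j\varphi_j(d)\,b(s_j)\,\varphi_j(d).\]
If $d$ commutes with $B$, then $\Theta_d$ is the interpolation map followed by a ${}^*$-homomorphism.
Taking an ultraproduct of counterexamples, we deduce that there are a finite set $\Ll_0\subseteq\Nn$ and $\delta>0$, independent of the ambient algebra, such that
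\begin{equation}\label{eq-almost}
\|[d,m]\|\leq\delta\text{ for all }m\in\Ll_0\quad\Longrightarrow\quad\Theta_d\text{ is an }(F,\eps)\text{-morphism}.
\end{equation}

For a normalised $g$ as in (\ref{eq-amen}), define probability measures on $X$ by
\[\mu_x=\sum_{\gamma\in G^x}g(\gamma)\delta_{s(\gamma)}.\]
For $a\in C(X)$ the function $\mu(a)\colon x\mapsto\mu_x(a)$ is continuous, as one checks on each bisection.
By amenability we may choose $g$ so that
\begin{equation}\label{eq-mu}
|m(\gamma)|\,\|\mu_{r(\gamma)}-\mu_{s(\gamma)}\|^{1/2}\leq\delta\qquad\text{for all }m\in\Ll_0,\ \gamma\in G.
\end{equation}
The function $g$ vanishes outside a union of finitely many bisections, say $l$ of them.
So each $\mu_x$ has at most $l$ atoms, and each point of $X$ is an atom of $\mu_x$ for at most $l$ points $x$.

For $k\geq1$ choose a finite partition of unity $(p_{k,i})_{i\in I_k}$ on $X$ with supports of diameter less than $1/k$, and points $x_{k,i}\in\supp p_{k,i}$.
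Define a continuous map into the unit sphere by
\[h_k\colon X\to\RR^{I_k},\qquad h_k(x)=\bigl(\mu_x(p_{k,i})^{1/2}\bigr)_{i\in I_k}.\]
Since $|\sqrt s-\sqrt t|^2\leq|s-t|$, we have
\begin{equation}\label{eq-h}
\|h_k(x)-h_k(x')\|^2\leq\|\mu_x-\mu_{x'}\|,
\end{equation}
however fine the partition is.

Let $\RR^{n_k}$ be the direct sum of $k$ copies of $\RR^{I_k}$, with one further coordinate if necessary to make $n_k$ odd.
Write $h_k^j$ for $h_k$ placed in the $j$th copy, and put $h_k^j=0$ for $j>k$.
The copies with $j\geq2$ serve only to ensure (C3).
Let $c\colon\RR^{n_k}\to M_k$ be an irreducible Clifford representation, that is, a linear map into the self-adjoint part of a matrix algebra $M_k$ which generates $M_k$ and satisfies $c(v)^2=\|v\|^2$.
Let $\Omega_k\subseteq\RR^{n_k}$ be the open ball of radius $2$ and put $Q_k=C_0(\Omega_k,M_k)$.
By Bott periodicity,
\[\beta_k\colon S\to Q_k,\qquad\beta_k(\varphi)(v)=\varphi(c(v)),\]
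is a $KK$-equivalence.
For $t\in[0,1]$ the function $d_{k,t}(v,x)=c(v-th_k^1(x))$ defines a self-adjoint multiplier of $Q_k\otimes B$ of norm at most $3$.

\begin{lemma}\label{lem-bott}
The maps $\Theta_{d_{k,t}}$ are $(F,\eps)$-morphisms $SB\to Q_k\otimes B$.
In particular, $\theta_k:=\Theta_{d_{k,1}}$ is $(F,\eps)$-homotopic to $\beta_k\otimes\Id_B$.
\begin{proof}
The functions $\varphi_j(d_{k,t})$ vanish for $\|v\|\geq\frac32$, so the range lies in $Q_k\otimes B$.
For $m\in\Ll_0$, the commutator $[d_{k,t},m]$ is the matrix-valued section
\[\gamma\mapsto t\,c\bigl(h_k^1(s(\gamma))-h_k^1(r(\gamma))\bigr)\otimes m(\gamma).\]
It is supported in a bisection, so its norm is at most its supremum norm.
This is at most $\delta$ by (\ref{eq-mu}) and (\ref{eq-h}), as $c$ is isometric.
Now use (\ref{eq-almost}).
For $t=0$ we obtain the interpolation map followed by $\beta_k\otimes\Id_B$.
\end{proof}
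\end{lemma}

\subsection{The localised algebra}

We now let $k$ tend to infinity.
The algebra $B$ embeds as constant sequences in $\Mm=(M(Q_k\otimes B))_\infty$, which contains $(Q_k\otimes B)_\infty$ as an ideal.
For $j\geq1$ and $a\in C(X)$, define elements of $\Mm$ by the following sequences of functions on $\Omega_k\times X$:
\[\xi_0=\bigl(c(v)\bigr)_k,\qquad\xi_j=\bigl(c(h_k^j(x))\bigr)_k,\qquad\nu(a)=\Bigl(\sum_{i\in I_k}a(x_{k,i})v_i^2\Bigr)_k.\]
Here the $v_i$ are the coordinates of $v$ in the first copy of $\RR^{I_k}$.

For $m\in\Nn$ and $j\geq0$, the element $m\xi_jm^*$ is again represented by functions with values in $c(\RR^{n_k})$.
So the anticommutators of these elements are represented by scalar functions.
Let $Z=C(Y)$ be the commutative $C^*$-algebra generated by these anticommutators, the image of $C(X)$, and the elements $\nu(a)$.
Let $\Vv$ be the closed real span of the elements $zm\xi_jm^*$ with $z\in Z_\sa$, and let $P$ be generated by $Z$ and $\Vv$.
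Then $P$ is separable and $Z$ is central in $P$.
For $p,q\in P$ we have
\[mpqm^*=\lim_{t\downarrow0}\,(mm^*+t)^{-1}(mpm^*)(mqm^*),\]
so each of $Z$, $\Vv$ and $P$ is invariant under $p\mapsto mpm^*$ for $m\in\Nn$.
Thus $G$ acts on $Y$, with anchor map $\pi\colon Y\to X$ dual to $C(X)\to Z$, and on the field of Hilbert spaces $V_y$ defined by $\Vv$.

\begin{lemma}\label{lem-c3}
Each $V_y$ is infinite-dimensional.
If $\gamma\in G$ fixes $y$ and acts on $V_y$ by $o\neq1$, then neither $o-1$ nor $o+1$ is Hilbert--Schmidt.
\begin{proof}
For $j\geq1$ let $V^j\subseteq V_y$ be the closed span of the vectors $m\xi_jm^*$.
These subspaces are non-zero, pairwise orthogonal and invariant under $o$.
The rule $m\xi_1m^*\mapsto m\xi_jm^*$ defines a unitary $V^1\to V^j$ commuting with $o$.
The $V^j$ and the fixed vector $\xi_0$ span $V_y$ densely, so $o$ is non-trivial on $V^1$.
It is not $-1$ there, because $h_k$ has non-negative coordinates and so $\langle o\xi_1,\xi_1\rangle\geq0$.
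Hence $o\pm1$ restricts to an infinite multiple of a non-zero operator.
\end{proof}
\end{lemma}

Let $E$ be the universal $C^*$-algebra generated by copies of $P$ and $B$, subject to two relations: the two images of $C(X)$ agree, and for $m\in\Nn$ and $p\in P$ the product $mpm^*$ equals the corresponding element of $P$.
There is a canonical ${}^*$-homomorphism $\sigma\colon E\to\Mm$ which is the identity on $P$ and $B$.
As in (\ref{eq-swap}), the products $pm$ span $E$ densely.
For $p\in P$ and $m\in\Nn$ the element $[p,m]^*[p,m]$ lies in $P$, so $[p,m]$ has the same norm in $E$ as in $\Mm$.

Put
\[d=\xi_0-\xi_1,\qquad Y_0=\{y\in Y:d^2(y)<\tfrac14\},\qquad T=\overline{C_0(Y_0)EC_0(Y_0)},\qquad\theta=\Theta_d.\]
The proof of Lemma~\ref{lem-bott} gives $\|[d,m]\|\leq\delta$ for $m\in\Ll_0$, so $\theta$ is an $(F,\eps)$-morphism $SB\to T$.
The ideal $C_0(Y_0)$ of $Z$ is generated by the elements $\psi(d^2)$ with $\psi\in C_c[0,\frac14)$, which lie in $(Q_k\otimes B)_\infty$.
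So $\sigma$ maps $T$ into $(Q_k\otimes B)_\infty$, and $(\theta_k)$ represents $\sigma\circ\theta$.

The point of refining the partitions of unity is the following bound.

\begin{lemma}\label{lem-bounded}
For every $y\in Y$, the set $\pi(Gy\cap Y_0)$ has at most $16l^2$ elements.
\begin{proof}
The map $a\mapsto\nu(a)(y)$ is a positive measure $\nu_y$ on $X$ of mass at most $4$.
As $\nu(a)$ commutes with $B$, this measure depends only on the orbit of $y$.
For $a\in C(X)$ with $0\leq a\leq1$, the triangle inequality gives
\[\Bigl|\Bigl(\sum_ia(x_{k,i})v_i^2\Bigr)^{1/2}-\Bigl(\sum_ia(x_{k,i})\mu_x(p_{k,i})\Bigr)^{1/2}\Bigr|\leq\|v-h_k^1(x)\|.\]
The second sum converges to $\mu_x(a)$ uniformly in $x$.
Hence $|\nu(a)^{1/2}-\mu(a)^{1/2}|\leq|d|$ in $Z$.

Let $y'\in Gy\cap Y_0$ and $x=\pi(y')$.
Then $\nu_y(a)>\frac14$ for every such $a$ which equals $1$ on $\supp\mu_x$.
So $\nu_y(\supp\mu_x)\geq\frac14$, and some atom of $\mu_x$ has $\nu_y$-mass at least $1/(4l)$.
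There are at most $16l$ points with this much $\nu_y$-mass, and each is an atom of $\mu_x$ for at most $l$ points $x$.
\end{proof}
\end{lemma}

For an open invariant subset $O\subseteq Y$, the space $E(O)=\overline{C_0(O)E}$ is an ideal of $E$.
We call a relatively open subset $W\subseteq Y\setminus O$ \emph{transversal} if $w,\gamma w\in W$ implies $r(\gamma)=s(\gamma)$.
In this case we put
\[E_W=\overline{C_0(W)\,(E/E(O))\,C_0(W)}.\]
For $a\in C(X)$ and $m\in\Nn$, the section $[a,m]$ vanishes on the isotropy, so $f[a,m]f'=0$ for $f,f'\in C_0(W)$.
Thus $C(X)$ acts centrally on $E_W$, which is therefore a $C(X)$-algebra.

\begin{proposition}\label{prop-local}
Suppose that for all $F$ and $\eps$, and all $O$ and transversal $W$ as above, the algebra $E_W$ is nuclear and satisfies the UCT.
Then $B$ satisfies the UCT.
\begin{proof}
Let $O$ be open and invariant with $Y_0\not\subseteq O$.
We first find a non-empty transversal $W\subseteq Y_0\setminus O$.
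By Lemma~\ref{lem-bounded} we may choose $y\in Y_0\setminus O$ for which $n=|\pi(Gy\cap Y_0)|$ is maximal.
Choose open bisections $U_1=X,U_2,\dots,U_n$ so that the points $U_iy$ lie in $Y_0$ and have distinct images under $\pi$.
Take a neighbourhood $W$ of $y$, open in $Y\setminus O$, such that each $U_i$ acts on all of $W$, the sets $U_iW$ lie in $Y_0$, and the sets $\pi(U_iW)$ are pairwise disjoint.
If $w,\gamma w\in W$ and $r(\gamma)\neq s(\gamma)$, then $\pi(Gw\cap Y_0)$ has at least $n+1$ elements, which is impossible.
So $W$ is transversal.

The subquotient $E(O\cup GW)/E(O)$ is Morita equivalent to $E_W$.
Starting from $O=\emptyset$ and iterating transfinitely, we obtain a countable composition series of $E(GY_0)$ whose subquotients are nuclear and satisfy the UCT.
So $E(GY_0)$ has these properties, and so does its full hereditary subalgebra $T$.
As $B$ is nuclear by Lemma~\ref{lem-nuclear}, Proposition~\ref{prop-criterion} applies.
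\end{proof}
\end{proposition}

\section{The UCT for essential Cartan pairs}

\subsection{Arbitrary quotients}

\begin{theorem}\label{thm-all}
Let $\Sigma$ be a twist over a second-countable amenable \'etale groupoid $G$ whose isotropy groups are locally virtually polycyclic.
Then every ideal and every quotient of $C^*(G,\Sigma)$ satisfies the UCT.
\begin{proof}
By (U1) it suffices to treat a quotient $B$, and we may assume that $X$ is compact.
By Proposition~\ref{prop-local} it is enough to show that each $E_W$ is tame.
For a finite set $\Ll\subseteq\Nn$, consider the subalgebra generated by $C_0(W)P$ and $C_0(W)\Ll C_0(W)$.
An increasing sequence of such subalgebras has dense union in $E_W$.
So it suffices to find a non-zero tame ideal in each non-zero quotient $C$ of one of them.

The algebra $C$ is a $C(X)$-algebra; put $X'=\{x:C_x\neq0\}$.
Each $m\in\Ll$ is supported in a compact subset $K_m$ of an open bisection.
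Let $\Ll(x)$ be the set of $m\in\Ll$ for which $K_m$ meets $G^x_x$, and let $\gamma_m(x)$ be the arrow in this intersection.
If $m\notin\Ll(x)$, then $e_xme_x=0$, so the generators involving $m$ vanish in $C_x$.
For each $m$ the set $\{x:m\in\Ll(x)\}$ is compact.
So if $x_0\in X'$ is chosen with $\Ll(x_0)$ minimal, there is an open neighbourhood $U$ of $x_0$ with $\Ll(x)=\Ll(x_0)$ for all $x\in U\cap X'$.

Let $\Gamma$ be the group generated by the arrows $\gamma_m(x_0)$.
It is virtually polycyclic, so it has a finite presentation on these generators.
As $X$ is open in $G$, we may shrink $U$ so that the arrows $\gamma_m(x)$ satisfy the relations of this presentation for all $x\in U\cap X'$.
Thus $\gamma_m(x_0)\mapsto\gamma_m(x)$ defines a homomorphism $\Gamma\to G^x_x$ for each such $x$.

Consider the non-zero ideal $C_0(U)C$.
For $g\in\Gamma$ let $A_g$ be the closed span in this ideal of the products
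\[af_0n_1f_1\cdots n_qf_q,\qquad a\in C_0(U),\quad f_i\in C_0(W),\quad q\geq0,\]
where $n_1\cdots n_q$ is a word in the elements of $\Ll(x_0)$ and their adjoints which represents $g$.
If $g=1$, then such a product lies in the image of $C_0(U)C_0(W)$ in every fibre, and hence lies in that image by a partition of unity argument.
So $A_1$ is this commutative algebra.
Together with the image of $C_0(U)_\sa C_0(W)_\sa\Vv$, the spaces $A_g$ satisfy (C1) and (C2), and (C3) holds by Lemma~\ref{lem-c3}.
Hence $C_0(U)C$ is tame by Proposition~\ref{prop-poly}.
\end{proof}
\end{theorem}

\subsection{The essential quotient}

For general amenable isotropy groups we cannot control all quotients of the fibres of $E_W$.
We defined $E$ by a universal property so that its isotropy algebras inherit the gradings of those of $B$.

\begin{lemma}\label{lem-Egraded}
In the setting of Section~\textup{\ref{sec-local}}, let $x\in X$ and let $N$ be a normal subgroup of $G^x_x$.
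Suppose that $B_x$ is graded over $\Lambda=G^x_x/N$ with $u_\gamma$ in degree $\gamma N$.
Then for every open invariant $O\subseteq Y$, the algebra $(E/E(O))_x$ is graded over $\Lambda$ with $Pu_\gamma$ in degree $\gamma N$.
\begin{proof}
Let $E/E(O)$ act on $\Hh$ by its universal representation.
Let $[x]\subseteq X$ be the orbit of $x$, and consider the invariant subspace $\Hh'=\bigoplus_{x'\in[x]}e_{x'}\Hh$.
Extend the quotient map $G^x_x\to\Lambda$ to a homomorphism $\kappa\colon G|_{[x]}\to\Lambda$ of abstract groupoids.
On $\Hh'\otimes\ell^2\Lambda$ put
\[\rho(p)=p\otimes1\quad(p\in P),\qquad\rho(m)=\sum_\gamma me_{s(\gamma)}\otimes\lambda_{\kappa(\gamma)}\quad(m\in\Nn),\]
where $\gamma$ runs over the arrows of $G|_{[x]}$ with $m(\gamma)\neq0$.
The operator $me_{s(\gamma)}$ depends only on the value $m(\gamma)$, and does so linearly.
So $\rho$ extends to a representation of $\Cc_c(G,\Sigma)$, and hence of $C^*(G,\Sigma)$.

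The subspace $e_x\Hh\otimes\ell^2\Lambda$ is cyclic for this representation.
The compression of $\rho(b)$ to it is the image of $e_xbe_x\in B_x$ under the ${}^*$-homomorphism $u_\gamma\mapsto u_\gamma\otimes\lambda_{\gamma N}$, which exists because $\Lambda$ is amenable.
So the compression vanishes on the kernel of $C^*(G,\Sigma)\to B$.
As this kernel is an ideal, $\rho$ vanishes on it, and descends to $B$.

The relations defining $E$ hold for $\rho$, and $\rho$ annihilates $C_0(O)$.
We thus obtain a representation of $E/E(O)$.
Its normal extension restricts to a ${}^*$-homomorphism on $(E/E(O))_x$ with $pu_\gamma\mapsto pu_\gamma\otimes\lambda_{\gamma N}$.
Applying the canonical trace in the second factor gives the required contractive projection onto the part of degree $1$.
\end{proof}
\end{lemma}

\begin{theorem}\label{thm-ess}
Let $\Sigma$ be a twist over a second-countable amenable \'etale groupoid $G$ with finite-dimensional unit space, and let $B$ be a quotient of $C^*(G,\Sigma)$.
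Suppose that each $G^x_x$ has a locally virtually polycyclic normal subgroup $N$ such that $B_x$ is graded over $G^x_x/N$, with $u_\gamma$ in degree $\gamma N$.
Then $B$ satisfies the UCT.

In particular, $C^*_\ess(G,\Sigma)$ satisfies the UCT if the singular isotropy groups of $G$ are locally virtually polycyclic.
\begin{proof}
Adjoining a point at infinity preserves the hypotheses of the first statement, so we may assume that $X$ is compact.
By Proposition~\ref{prop-local} and Lemma~\ref{lem-usc}, it suffices to show that each fibre $C=(E_W)_x$ is nuclear and satisfies the UCT.

This fibre is the hereditary subalgebra of $(E/E(O))_x$ generated by $C_0(W)e_x$.
So it is graded over the amenable group $G^x_x/N$ by Lemma~\ref{lem-Egraded}.
Let $K$ be a finite subgroup of $G^x_x/N$.
Its preimage $\Gamma$ contains $N$ with finite index, and so is locally virtually polycyclic.
By Lemma~\ref{lem-c3}, the spaces $\clspan C_0(W)u_\gamma C_0(W)$ for $\gamma\in\Gamma$, together with $C_0(W)_\sa\Vv e_x$, form a Clifford system over $\Gamma$ in $C_K$.
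So $C_K$ is tame by Proposition~\ref{prop-poly}, and Lemma~\ref{lem-fell} applies to $C$.

The last statement follows by Lemma~\ref{lem-graded}.
\end{proof}
\end{theorem}

\begin{remark}
The hypothesis on $N_x$ holds whenever $\overline X\cap G^x_x$ is finite, which is the finiteness condition considered in \cite{BGHL}.
Indeed, this set is closed under powers and conjugation, so it generates a finite group by Dietzmann's lemma.
\end{remark}

\begin{corollary}\label{cor-cartan}
Let $A\subseteq B$ be an essential Cartan pair with $B$ separable and with amenable Weyl groupoid $G$.
Then $B$ is nuclear, and it satisfies the UCT if either
\begin{enumerate}
\item the isotropy groups of $G$ are locally virtually polycyclic; or
\item the spectrum of $A$ is finite-dimensional and the singular isotropy groups of $G$ are locally virtually polycyclic.
\end{enumerate}
\begin{proof}
By Taylor's reconstruction theorem \cite{Taylor}, we have $B\cong C^*_\ess(G,\Sigma)$ for the Weyl twist $\Sigma$.
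Two normalisers $m$ and $n$ induce the same partial homeomorphism on the open set where $n^*n>\|m-n\|^2$.
As $B$ is separable, it follows that $G$ is second-countable.
Now apply Lemma~\ref{lem-nuclear} and Theorems~\ref{thm-all} and \ref{thm-ess}.
\end{proof}
\end{corollary}

\subsection{Self-similar groups and a remaining question}

Consider a faithful self-similar action of a countable group $\Gamma$ over a finite alphabet with at least two letters.
Its Nekrashevych algebra is the $C^*$-algebra of a minimal effective \'etale groupoid $G$ over a Cantor set \cite{Nek}.
The unique simple quotient of this algebra is $C^*_\ess(G)$, which is purely infinite (see \cite{KM} and the introduction of \cite{MS}).
The quotient can be proper even for contracting groups \cite{SS}.

\begin{corollary}\label{cor-selfsim}
If the action is contracting, or if $\Gamma$ is locally virtually polycyclic, then the simple quotient of the Nekrashevych algebra is a Kirchberg algebra satisfying the UCT.
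It is therefore determined up to isomorphism by its $K$-groups and the class of its unit.
\begin{proof}
In both cases $G$ is amenable \cite{MS}.
The canonical continuous cocycle $G\to\mathbb Z$ vanishes on $\overline X$, so $N_x$ is contained in the isotropy group at $x$ of its kernel.
This group is an increasing union of subquotients of $\Gamma$.
In the contracting case, any finitely many of its elements are represented at a common level by elements of the finite nucleus, so the group is finite.
Hence Theorem~\ref{thm-ess} applies, and the last statement is the Kirchberg--Phillips theorem \cite{Phi}.
\end{proof}
\end{corollary}

\begin{remark}\label{rem-open}
We do not know whether the hypothesis on the singular isotropy groups in Theorem~\ref{thm-ess} can be removed.
Let $\Gamma$ be a countable amenable group with a subgroup $H$ of infinite index, and let $G$ be the groupoid of germs of the action of $\Gamma$ on the one-point compactification of $\Gamma/H$.
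Then $G$ is amenable, and $C^*_\ess(G)$ is the sum of $\Cpt(\ell^2(\Gamma/H))$ and the $C^*$-algebra generated by the quasi-regular representation.
So removing the hypothesis would prove the UCT for the $C^*$-algebras of all quasi-regular representations of countable amenable groups.
\end{remark}

\end{document}
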